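\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Zcal}{\mathcal Z}
\newcommand{\Tcal}{\mathcal T}
\newcommand{\Fcal}{\mathcal F}
\newcommand{\Ucal}{\mathcal U}

\title{A sharp and near-linear Kuratowski theorem\\ for simply connected 2-complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Carmesin characterised the simply connected 2-complexes that embed in 3-space by excluding certain space minors from all their stretchings. We replace the family of all stretchings by one normal form of linear size, space minors by subspaces, and the finite part of his list by the cone over $K_{3,3}$. We also show that stretching cannot be avoided, whichever finite set of obstructions is added to the list.

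The normal form can be computed in time $O(n\log n)$. This improves the best known bounds, which were quadratic, for this embedding problem and for synchronized and clustered planarity.
\end{abstract}

\section{Introduction}

Carmesin \cite[Theorem 1.1]{C5} proved that a simply connected 2-dimensional simplicial complex embeds in 3-space if and only if none of its stretchings has a space minor in $\Zcal\cup\Tcal$. Here $\Tcal$ is the infinite family of torus crossing obstructions, and $\Zcal$ is the list for the locally 3-connected case \cite{C1}. In the form given in \cite{Cmem}, the list $\Zcal$ has nine minimal members.

This criterion quantifies over all stretchings and all their space minors. Moreover, one of the five stretching operations is not explicit: an edge may be contracted whenever this does not change the property that is being characterised. We use a single explicit operation instead, \emph{full stretching}. Repeating it leads from any complex $C$ to a \emph{normal form} $C^*$. The operation involves some choices, but they may be made arbitrarily.

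Let $K$ be the cone over $K_{3,3}$. For integers $1\le p<q$, let $T_{p,q}$ be obtained from a circle by attaching two annuli, each along one of its boundary components, by covering maps of degrees $p$ and $q$. This is the neighbourhood of the base cycle in a torus crossing obstruction with winding numbers $p$ and $q$. A polyhedron \emph{contains} $X$ if it has a subpolyhedron PL homeomorphic to $X$. Our main result is as follows.

\begin{thm}\label{main}
Let $C$ be a simply connected simplicial complex and let $C^*$ be any normal form of $C$. Then $C$ embeds in 3-space if and only if $C^*$ contains neither $K$ nor any $T_{p,q}$.

If $C$ has $n$ faces and every edge lies in at most $\Delta$ of them, where $\Delta\ge2$, then $C^*$ has size $O(n)$. In time $O(n\log\Delta)$ one can compute a normal form and either find an obstruction in it or conclude that $C$ embeds.
\end{thm}

For complexes that are not simply connected, the same holds with `some orientable 3-manifold' in place of `3-space'. In that version no obstruction can be omitted (Remark~\ref{minimal}). The shorter list is also valid for stretchings in the original sense (Corollary~\ref{original}).

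One would like to dispense with stretching altogether. The introduction of \cite{C5} asks whether excluding $\Zcal\cup\Tcal$ as space minors suffices, and offers the theorem above as an `almost yes'. We show that the exact answer is no, and that finitely many further obstructions do not help.

\begin{thm}\label{negative}
Let $\Fcal$ be a finite set of 2-complexes that do not embed in 3-space. There is a contractible simplicial complex that does not embed in 3-space and has no space minor in $\Fcal\cup\Tcal$.
\end{thm}

On the algorithmic side, a quadratic algorithm is outlined in \cite{C5}. Building on its ideas, Fulek and T\'oth \cite{FT} gave the first polynomial algorithm for clustered planarity. Bl\"asius, Fink and Rutter \cite{BFR} introduced synchronized planarity, which includes both problems, and solved it in time $O(n^2)$ using three explicit reductions. Fink and Rutter \cite{FR} improved this to $O(n\Delta)$, the best bound that we know of. We obtain $O(n\log\Delta)$ in the same generality (Corollary~\ref{sync}).

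Full stretching is assembled from ideas in \cite{C5,FT,BFR}: decompose the link graphs at small separators, and contract an edge once both its ends are simple enough. Its iteration resembles the derivative of a map between graphs \cite{Minc,MSk}. The new point is that, when performed everywhere at once, it merely exchanges two pairings on most of the complex, so that most of the data need not be touched. The remaining work is charged to smaller parts, as in the $O(n\log n)$ algorithm of Akitaya, Fulek and T\'oth \cite{AFT} for the special case of weak embeddings.

In Section~\ref{s:reduced} we prove the Kuratowski theorem for normal forms. In Section~\ref{s:stretch} we define full stretching, and in Section~\ref{s:decrease} we show that it leads to a normal form. Theorem~\ref{negative} is proved in Section~\ref{s:negative}, and the running time in Section~\ref{s:algo}.

All complexes are finite and 2-dimensional, and each of their vertices and edges lies in a face. Graphs may have parallel edges. Loops occur only in Section~\ref{s:negative}. Logarithms are to base two.

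\section{A Kuratowski theorem for reduced link systems}\label{s:reduced}

In this section we characterise embeddability for the objects at which our reduction stops. We describe complexes by their link graphs, in the manner of \cite{BFR}.

A \emph{rotator} at a vertex of a graph is a cyclic order of the half-edges at that vertex. A \emph{rotation system} is a choice of rotators at all vertices. It is \emph{planar} if it comes from a drawing without crossings in the oriented sphere.

A \emph{link system} $S$ is a graph without isolated vertices together with disjoint pairs of vertices, called \emph{pipes}. Each pipe $\{u,u'\}$ comes with a bijection between the half-edges at $u$ and those at $u'$. Its \emph{degree} is the common degree of $u$ and $u'$. We say that $S$ is \emph{planar} if its graph has a planar rotation system in which the rotators at the two ends of each pipe are reverse to one another under the bijection.

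The link system $S(C)$ of a complex $C$ is the disjoint union of the link graphs of $C$. The two ends of each edge of $C$ form a pipe, whose bijection is given by the faces at that edge. We use the following known result.

\begin{thm}[Neuwirth \cite{Neu}, A.~Skopenkov \cite{ASk}, Carmesin \cite{C2,Cmem}]\label{known}
A simplicial complex $C$ embeds in an orientable 3-manifold if and only if $S(C)$ is planar. If $C$ is simply connected, this holds if and only if $C$ embeds in 3-space.
\end{thm}

Conversely, a link system $S$ defines a polyhedron $|S|$. Take a cone over each component of its graph. For each pipe $\{u,u'\}$, use the bijection to identify small stars around $u$ and $u'$ in the bases of the cones.

A \emph{dipole} is a graph consisting of two vertices, its \emph{poles}, and at least three parallel edges. A rotation system of a dipole is planar precisely when the two rotators order the edges in reverse ways. A dipole component of $S$ is \emph{closed} if its poles form a pipe. The bijection of this pipe then permutes the edges, and we call this permutation the \emph{monodromy}.

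A component of $S$ is \emph{finished} if it is a cubic 3-connected graph or a closed dipole. We say that $S$ is \emph{reduced} if all its components are finished.

The next lemma is the torus crossing argument of \cite{C5}; see also \cite{FT,BFR}.

\begin{lem}\label{dipole}
A closed dipole is a planar link system if and only if all cycles of its monodromy have the same length.
\end{lem}

\begin{proof}
Let it have $d$ edges. It is planar if and only if the monodromy preserves some cyclic order of the edges, that is, commutes with some $d$-cycle. The permutations commuting with a $d$-cycle are its powers. A permutation is a power of a $d$-cycle if and only if its cycles have equal length.
\end{proof}

\begin{thm}\label{reduced}
A reduced link system $S$ is planar if and only if $|S|$ contains neither $K$ nor any $T_{p,q}$.
\end{thm}

\begin{proof}
Suppose that $S$ is planar. Draw each component on the boundary of its own ball and cone it off inside. Glue small discs around the ends of each pipe by an orientation-reversing homeomorphism that respects the bijection. This embeds $|S|$ in an orientable 3-manifold. By Theorem~\ref{known} and Lemma~\ref{dipole}, neither $K$ nor $T_{p,q}$ has such an embedding.

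Now suppose that $S$ is not planar. If the monodromy of a closed dipole has cycles of lengths $p<q$, then the corresponding sheets of $|S|$ contain $T_{p,q}$. If a cubic component is not planar, it contains a subdivision of $K_{3,3}$, and so $|S|$ contains $K$. By Lemma~\ref{dipole} we may therefore assume that all components are cubic, 3-connected and planar.

We finish with a parity argument, as in \cite{BRS,C1}. Fix a planar rotation system of each component. Call a pipe \emph{red} if its two rotators are not reverse; they then agree, since the degree is three. Reversing all rotators of a component changes the colour of exactly the pipes with one end in it. Consider the multigraph whose vertices are the components and whose edges are the pipes. Since $S$ is not planar, no set of reversals removes all red pipes. So this multigraph has a cycle, possibly a loop, with an odd number of red pipes.

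This cycle enters and leaves each of its components at two distinct vertices. Join these by three internally disjoint paths. The cones over these paths are books with three pages, and together they contain a bundle over the circle whose fibre is a 3-star. The cyclic order of the pages is preserved when we pass through a component or a pipe that is not red. It is reversed at each red pipe. Hence the bundle permutes the pages by a transposition, and so it is $T_{1,2}$.
\end{proof}

\section{Stretching along Tutte-decompositions}\label{s:stretch}

In this section we define full stretching and show that it does not affect planarity.

\subsection{Pieces and forests}

Let $G$ be a graph. Each block of $G$ with at least three edges has a \emph{Tutte-decomposition}, also called its SPQR-tree \cite{HT,DT}. This is a tree of \emph{pieces}, each of which is a simple 3-connected graph, a dipole or a cycle. No two dipoles and no two cycles are adjacent. Adjacent pieces contain a matched pair of \emph{virtual edges}, and the block is recovered by gluing the pieces along these edges and deleting them. A block with at most two edges counts as a single piece.

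We modify the 3-connected pieces by expanding every vertex of degree at least four into a tree of cubic vertices. If the piece is planar, we do this within a plane drawing; otherwise we do it arbitrarily. The results are the \emph{cubic pieces}. They are 3-connected, because splitting a vertex into two adjacent vertices of degree at least three preserves 3-connectivity. A non-planar piece stays non-planar. By Whitney's uniqueness theorem, a planar piece has exactly two planar rotation systems both before and after the expansion, and they correspond under contraction of the new edges.

For a vertex $u$ of $G$ we define a forest $F_u$. Its \emph{nodes} are copies of those vertices of pieces that stem from $u$, together with their half-edges. These half-edges are of three kinds.
\begin{itemize}
\item The half-edges of $G$ at $u$ are left dangling. We call them \emph{legs}.
\item The edges created by expanding $u$ are edges of $F_u$.
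\item The corresponding halves of two matched virtual edges are joined to form an edge of $F_u$.
\end{itemize}
Thus $F_u$ has one tree for each block containing $u$. Finally we suppress every node of degree two that is not the only node of its tree; the legs keep their identity. Degrees of nodes include legs. Each node of degree at least three is a copy of a vertex in a cubic piece or a dipole piece, its \emph{twin}, and their half-edges are in bijection.

Suppose that rotators are given at the nodes of a forest $F$ with legs. A cyclic order $\sigma$ of the legs \emph{fits} $F$ if $F$ can be drawn in a disc, with these rotators, so that the legs end on the boundary in the order $\sigma$. Equivalently, contracting any tree of $F$ to one node gives the restriction of $\sigma$ as its rotator, and no two legs of one tree alternate in $\sigma$ with two legs of another. Some order always fits.

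\begin{lem}\label{local}
A rotation system $\rho$ of $G$ is planar if and only if the pieces have planar rotation systems such that, with the rotators taken from these, $\rho(u)$ fits $F_u$ for every vertex $u$.
\end{lem}

\begin{proof}
This combines two standard facts. First, a rotation system is planar if and only if it is planar on every block and no two blocks alternate at a vertex. Second, the planar rotation systems of a block are exactly those obtained by choosing planar rotation systems of its pieces independently and splicing the rotators at the virtual edges \cite{DT}. Splicing is the contraction of the corresponding edges of the forests. As noted above, the expansions make no difference.
\end{proof}

Let $F$ and $F'$ be forests with a bijection between their legs. We write $F\# F'$ for the graph obtained by joining corresponding legs to form edges. The next lemma is essentially the lemma on bipartite graphs in \cite{BFR}, and the argument goes back to the contraction of para-stars in \cite{C5}.

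\begin{lem}\label{glue}
A rotation system of $F\# F'$ is planar if and only if some cyclic order fits $F$ and its reverse fits $F'$.
\end{lem}

\begin{proof}
Given such an order, glue the two discs to a sphere.

For the converse we may assume that $F\#F'$ is connected, since orders for the components can be concatenated. In a plane drawing, contract every tree. This gives a connected bipartite plane graph, with a class $A$ coming from $F$. If $|A|\ge2$, then some vertex outside $A$ has two consecutive edges that lead to different vertices of $A$. Join these two vertices by an auxiliary edge drawn alongside the two edges, and contract it. Repeat until $|A|=1$.

Undo all contractions. The nodes and edges of $F$ now form a tree together with the auxiliary edges. A thin neighbourhood of this tree is a disc containing $F$, and the complementary disc contains $F'$. The order on their common boundary is as required.
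\end{proof}

\subsection{The definition of full stretching}

A vertex, node or pipe is \emph{large} if its degree is at least four. If one end of a large pipe is in an unfinished component, then so is the other.

To \emph{suppress} a dipole component that is not closed, we delete it together with its pipes. If both poles were in pipes, we join their two partners by a new pipe, using the composite bijection.

A \emph{full stretching} $S^+$ of a link system $S$ is constructed as follows.
\begin{enumerate}
\item Replace each unfinished component by the disjoint union of its cubic pieces and dipole pieces.
\item Replace each large pipe $e=\{u,u'\}$ with ends in unfinished components by the graph $H_e=F_u\#F_{u'}$. Join each node of $H_e$ of degree at least three to its twin by a pipe.
\item Delete the pipes of degree at most two. Let $u$ be an end of a pipe of degree three in an unfinished component. If $F_u$ is a single node, move this end of the pipe to the twin. Otherwise delete the pipe.
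\item Suppress dipoles one at a time until all remaining ones are closed. Begin with the dipole pieces that have large poles.
\end{enumerate}
All dipole pieces with large poles are indeed suppressed, since their poles can only be paired with nodes of the graphs $H_e$.

\begin{lem}\label{equiv}
The link system $S$ is planar if and only if $S^+$ is planar.
\end{lem}

\begin{proof}
Fix planar rotation systems of the finished components and of all pieces of the unfinished ones. If this is impossible, then neither system is planar. The pieces discarded in step 1 have only one rotation system. By Lemma~\ref{local}, $S$ is planar if and only if, for some such choice, we can pick orders fitting the forests so that the condition at every pipe holds. Each vertex is in at most one pipe, so the pipes can be considered separately.

Unpaired vertices and pipes of degree at most two impose no restriction. Let $u$ have degree three. If $F_u$ is a single node, then only the rotator of its twin fits. Otherwise both cyclic orders fit, and a pipe at $u$ imposes no restriction. This accounts for step 3.

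By Lemma~\ref{glue}, a pipe $e$ as in step 2 requires exactly that the rotators of the twins form a planar rotation system of $H_e$. The new pipes require that their reverses do, which is equivalent.

In step 4, the rotator at one pole of a dipole is arbitrary and determines the other. If both poles are paired, then the two pipes and the dipole make three reversals, which amount to the single reversal of the new pipe.
\end{proof}

\section{Decreasing the degrees}\label{s:decrease}

In this section we show that repeated full stretching ends in a reduced link system of linear size. The same estimates will bound the running time.

\subsection{A potential function}

The \emph{weight} of a vertex or node $x$ is $w(x)=\max(\deg x-2,0)$. For a large vertex $u$, fix a node $x_u$ of maximum degree in $F_u$, and define the \emph{loss} of $u$ as $\lambda(u)=\deg u-\deg x_u$.

\begin{lem}\label{forest}
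Let $u$ be a large vertex, and let $X$ be the set of large nodes of $F_u$.
\begin{enumerate}
\item[(a)] At most $2\bigl(w(u)-\sum_{x\in X}w(x)\bigr)$ nodes of $F_u$ are not large.
\item[(b)] $\sum_{x\in X}w(x)\log w(x)\le w(u)\log w(u)-\lambda(u)/2$.
\item[(c)] At most $2\lambda(u)$ legs are not at $x_u$, and $F_u$ has at most $2\lambda(u)+1$ nodes.
\end{enumerate}
\end{lem}

\begin{proof}
Write $w=w(u)\ge 2$ and $w^*=w(x_u)$.

(a) A tree with $\ell\ge3$ legs has only nodes of degree at least three, and its total weight is $\ell-2$. Every other tree is a single node of weight zero; let there be $s$ of these. If there is a tree of the first kind, then $F_u$ has total weight at most $w-s$. This gives (a), as cubic nodes have weight one. Otherwise $X$ is empty and $s\le\deg u\le 2w$.

(b) The total weight of $F_u$ is at most $w$, so each node other than $x_u$ has weight at most $w/2$. Hence the sum is at most
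\[
w^*\log w+(w-w^*)(\log w-1)=w\log w-(w-w^*).
\]
If $\deg x_u\ge2$, then $\lambda(u)=w-w^*$. Otherwise $\lambda(u)=w+1\le 2(w-w^*)$.

(c) Suppose that $j$ edges of $F_u$ are incident with $x_u$. Then exactly $\lambda(u)+j$ legs are not at $x_u$. There are at least two legs beyond each of the $j$ edges, so $j\le\lambda(u)$. Finally, each component of $F_u-x_u$ has no more nodes than legs.
\end{proof}

Let $\Psi(S)=\sum w(u)\log w(u)$, where $u$ runs over the large vertices of the unfinished components of $S$.

\begin{lem}\label{drop}
Let $\delta=\Psi(S)-\Psi(S^+)$. Then
\[
\delta\ \ge\ \frac12\sum_u\lambda(u)+\sum_B|E(B)|,
\]
where $u$ runs over the large vertices of unfinished components, and $B$ runs over those components of the graphs $H_e$ that are dipoles with large poles. In particular, step 2 creates at most $2\delta$ graphs $H_e$.
\end{lem}

\begin{proof}
Every vertex counted in $\Psi(S^+)$ is a node of some $H_e$. So Lemma~\ref{forest}(b) gives the first term. Each dipole $B$ is suppressed or ends up closed, so its poles are not counted. If it has $d\ge4$ edges, this saves a further $2(d-2)\log(d-2)\ge d$.

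If $e=\{u,u'\}$ and $\lambda(u)=\lambda(u')=0$, then both forests are single nodes and $H_e$ is such a dipole. Thus every $H_e$ contributes at least $1/2$ to the right-hand side.
\end{proof}

\begin{lem}\label{terminate}
Let $S$ be a link system with $m$ edges. Every sequence of full stretchings starting at $S$ reaches a reduced link system $S^*$, and $S^*$ has $O(m)$ edges.
\end{lem}

\begin{proof}
Every unfinished component of $S^+$ lies in some $H_e$. So by Lemma~\ref{drop}, either $S^+$ is reduced or $\Psi$ has decreased by at least $1/2$. Hence the process stops.

Let $W$ be the total weight of all large vertices, and let $N$ be the number of other vertices. In a full stretching, a vertex that is not large gives rise to at most one vertex, which is not large. For a large vertex $u$, each large node of $F_u$ gives rise to at most one vertex, since its twin disappears. Each other node gives rise to at most two. By Lemma~\ref{forest}(a), the quantity $N+4W$ does not increase. It is $O(m)$ at the start, and the sum of all degrees is at most $3N+2W$.
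\end{proof}

\subsection{Proof of Theorem~\ref{main}}

A \emph{normal form} of $C$ is a polyhedron $C^*=|S^*|$, where $S^*$ is obtained from $S(C)$ as in Lemma~\ref{terminate}. We measure its size by the number of edges of $S^*$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{known}, $C$ embeds if and only if $S(C)$ is planar. By Lemma~\ref{equiv} this holds if and only if $S^*$ is planar, and Theorem~\ref{reduced} gives the characterisation. The same argument applies to embeddings of arbitrary complexes in orientable 3-manifolds. The system $S(C)$ has $3n$ edges and maximum degree at most $\Delta$. So the size bound is Lemma~\ref{terminate}, and the time bound is Theorem~\ref{algo} below.
\end{proof}

\begin{rem}\label{minimal}
The normal form of $K$ is $K$. The normal form of a triangulation of $T_{p,q}$ comes from a single closed dipole with cycle lengths $p$ and $q$, and contains no other obstruction. So for orientable 3-manifolds no member of the list can be omitted. If $p$ and $q$ are coprime, capping the two boundary circles of $T_{p,q}$ with discs gives a simply connected complex with the same normal form. Thus infinitely many obstructions are needed for 3-space too.
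\end{rem}

The list can be shortened in the original setting as well. In the next corollary, and only there, we use the stretchings of \cite{C5} and the following results about them. Call a complex \emph{locally almost 3-connected} if each link graph is a subdivision of a 3-connected graph, of a dipole, or of a free graph. The \emph{free} graphs here are paths, cycles, the 3-star, and cycles with a pendant path; all their rotation systems are planar.
\begin{itemize}
\item Stretching does not affect the planarity of $S(C)$ \cite[Lemma 5.8]{C5}.
\item Every simplicial complex has a stretching that is locally almost 3-connected or has a non-planar link \cite[Theorem 1.2]{C5}.
\item If all links are 2-connected or subdivided free graphs, then stretching at 2-separators suffices to make the complex locally almost 3-connected \cite[Lemma 3.3]{C5}.
\end{itemize}

\begin{cor}\label{original}
A simply connected simplicial complex embeds in 3-space if and only if none of its stretchings in the sense of \cite{C5} contains $K$ or some $T_{p,q}$.
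\end{cor}

\begin{proof}
The forward implication follows from Theorem~\ref{known}. For the converse, suppose that the complex does not embed, and take a stretching as in the second item.

Suppose that some link is a subdivision of a planar 3-connected graph with a large vertex $e$. The rotator at $e$ is unique up to reversal, so the edge $e$ may be stretched. This replaces it by edges of smaller degree and keeps the links at its ends 2-connected. Now apply the third item. Stretching at a 2-separator replaces each of the two edges concerned either by edges of smaller degree, or by one edge of the same degree and some of degree two. So the multiset of edge degrees greater than three decreases in the multiset order, and we can repeat this step only finitely often.

If we arrive at a non-planar link, then the condition for stretching edges at its vertex holds vacuously. We stretch them until this link is subcubic. It remains non-planar, so the complex contains $K$.

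Otherwise all links are subdivisions of cubic 3-connected graphs, dipoles or free graphs. Discard the free ones and their pipes, as well as all pipes of degree at most two. Then suppress vertices of degree two and dipoles that are not closed. This gives a reduced link system $S$ that is not planar, and the stretched complex contains $|S|$. Apply Theorem~\ref{reduced}.
\end{proof}

\section{Stretching cannot be avoided}\label{s:negative}

In this section we prove Theorem~\ref{negative}. The \emph{space minor} operations \cite{C1} are:
\begin{itemize}
\item contracting an edge that is not a loop;
\item deleting a face;
\item contracting a face of size one to a vertex, or a face bounded by two distinct non-loop edges to an edge;
\item splitting a vertex into one copy for each component of its link;
\item topologically deleting an edge, that is, giving each traversal of it by a face its own copy of the edge.
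\end{itemize}
They preserve embeddability in 3-space \cite{C1}. We allow faces to be closed walks, so that each contraction is just the topological quotient.\footnote{In particular, consecutive opposite traversals of an edge are not cancelled. Such cancellations need not preserve embeddability: the analogue of $M_k$ below whose walk visits the leaves in the order $1,2,3,1,2,3,1,3,2$ embeds, and cancellations turn it into $M_2$.} The degree of an edge is the number of its traversals by faces.

\subsection{The construction}

Take a 3-star with centre $v$, leaves $w_1,w_2,w_3$ and edges $e_i=vw_i$. For $k\ge2$, let $\gamma_k$ be the closed walk $(vw_1vw_2vw_3)^k$, and write $(v_j)_{j\in\mathbb Z_{6k}}$ for its sequence of vertices. The simplicial complex $M_k$ has further vertices $x_j$, and its faces are $v_jv_{j+1}x_j$ and $v_jx_{j-1}x_j$ for $j\in\mathbb Z_{6k}$. It is the mapping cylinder of $\gamma_k$, so it is contractible. It encodes the familiar cycle that winds $k$ times around three clusters \cite{CDPP}. Our task is to control all its space minors.

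The \emph{essential part} of a link system is obtained by forgetting the pipes of degree at most two, deleting the components that are paths or cycles, and suppressing the vertices of degree two. This does not affect planarity.

A closed walk $\gamma$ in a tree defines a link system $S(\gamma)$. The two ends of each traversed edge form a pipe, and each passage of $\gamma$ through a vertex gives an edge. The essential part of $S(M_k)$ is $U=S(\gamma_k)$. Denote the end of $e_i$ at $v$ by $a_i$ and its other end by $b_i$. Then $U$ has four components. One is the triangle $a_1a_2a_3$ with $k$ parallel edges on each side. The others are the vertices $b_i$, each with $k$ loops.

To \emph{cut} an edge of a link system is to replace it by two pendant edges.

\begin{lem}\label{walks}
The system $U$ is not planar, but it becomes planar when any edge is cut. If $\gamma$ is a closed walk in a path, then $S(\gamma)$ is planar.
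\end{lem}

\begin{proof}
A plane drawing of the first component of $U$ consists of $k$ nested triangles. Through the pipe, each loop at $b_i$ matches two edges at $a_i$ from different parallel classes. If the loops do not cross, then they match edges of the same triangle. But then $\gamma_k$ closes up after one turn, contradicting $k\ge2$.

Cutting an edge opens up the closed walk. Draw it as a spiral in an annulus with six sectors, which correspond alternately to the passages through $v$ and through the leaves. Contracting the three leaf sectors to points gives the required drawing at $v$. Shrinking the boundary of the sector of $w_i$ to a point gives the drawing at $w_i$.

For the last statement, regard $\gamma$ as a map $S^1\to\mathbb R$. Its graph is a simple closed curve in $S^1\times\mathbb R$. Cut this cylinder above the midpoints of the edges of the path, and shrink each boundary circle to a point. This gives plane drawings with reverse rotators at every pipe.
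\end{proof}

\subsection{The space minors of $M_k$}

A \emph{sum} takes two edges in different components, cuts both, and joins each half of the first to a different half of the second. A planar rotation system remains planar under a sum. Let $\Ucal$ be the class of link systems obtained from $U$ by any number of sums, including none.

The members of $\Ucal$ can be described without fixing an order of the sums. A \emph{ring} is a cyclic sequence $c_1,\dots,c_r$ of $r\ge2$ directed edges of $U$. To apply it is to join the first half of each $c_j$ to the second half of $c_{j+1}$. A sum starts a ring, inserts an edge into a ring, or merges two rings. All degrees are even, so there are no bridges, and each sum turns two components into one.

Hence each $G\in\Ucal$ is given by edge-disjoint rings such that the incidence multigraph between the rings and the components of $U$ is a forest. Conversely, we may start these rings and insert their edges in any order, and every step is a sum. In particular:
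\begin{itemize}
\item[(R)] If an edge $f$ of $G$ is not an edge of $U$, then it joins different components of $U$, and $G$ can be built by sums of which the first creates $f$ and the others do not use $f$.
\end{itemize}

\begin{lem}\label{closed}
Let $D$ be a 2-complex such that the essential part $G$ of $S(D)$ is in $\Ucal$. Let $D'$ be obtained from $D$ by one space minor operation. Then $S(D')$ is planar or its essential part is in $\Ucal$.
\end{lem}

\begin{proof}
First, cutting any edge of $G$ gives a planar system. For $G=U$ this is Lemma~\ref{walks}, and we continue by induction on the number of sums. If the cut edge was not created by the last sum, perform that sum after the cut. Otherwise, cut both edges used by the last sum, and then join two of the resulting pendant edges. These lie in different components, so planarity is preserved.

The edges of $D$ of degree greater than two correspond to the three pipes of $G$, and we still call them $e_1,e_2,e_3$. We may assume that $G$ is not simply left unchanged.

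\textbf{Case 1:} the operation contracts neither an edge $e_i$ nor a face all of whose edges are among the $e_i$. Splitting a vertex does not change $G$. Contracting a face that has an edge of degree at most two only shortens subdivided edges of $G$, so it does not change $G$ either. Deleting a face or topologically deleting an edge cuts some edge of $G$, and possibly cuts or removes more. The result is planar. Contracting an edge of degree one only affects path components. Contracting an edge of degree two is a sum in $S(D)$. A sum of an edge of $G$ with a cycle component changes nothing, and one with a path component cuts that edge. A sum of two edges of $G$ gives a member of $\Ucal$.

\textbf{Case 2:} the non-loop edge $e_i$ is contracted. The effect on $G$ is to \emph{join} at $e_i$: we delete $a_i$ and $b_i$, concatenate edges along the pipe, and discard closed curves without vertices. Joining $U$ at $e_i$ gives the system of a closed walk in a path, which is planar. The vertices $a_i$ and $b_i$ lie in different components of $G$. So if we join first, each of the sums that build $G$ still uses two different components. Hence $S(D')$ is planar.

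\textbf{Case 3:} a face bounded by the loop $e_i$ is contracted. Again the effect is to join at $e_i$. The face is an edge $f$ of $G$ whose two halves correspond under the pipe $e_i$. Build $G$ as in (R), and let $G_1$ be the result of the first sum. Joining $G_1$ at $e_i$ gives the same system as joining $U$, since $f$ becomes a closed curve. This join merges no components of $G_1$, so the later sums can be performed after it. Hence $S(D')$ is planar.

\textbf{Case 4:} a face bounded by two non-loops $e_i$ and $e_j$ is contracted. The vertices $a_i$ and $a_j$ lie in one component of $G$, and so they belong to the same vertex of $D$. Thus the face gives an edge $g=a_ia_j$ and an edge $f=b_ib_j$ of $G$. The operation contracts $f$ and $g$ and merges the two pipes. By (R), $g$ is an edge of $U$. Build $G$ so that the first sum creates $f$, and let $G_1$ be its result. No later sum uses $f$ or $g$.

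Applied to $G_1$, the operation gives $S(\gamma)$, where $\gamma$ arises from $\gamma_k$ as follows. Replace one subwalk $vw_ivw_jv$, or its reverse, by $vw_iv$, and then identify $e_i$ with $e_j$. This is a closed walk in a path, so $S(\gamma)$ is planar. The later sums can be performed afterwards. Hence $S(D')$ is planar.
\end{proof}

\begin{lem}\label{handlebody}
If $D$ is a space minor of $M_k$ and $S(D)$ is planar, then $D$ embeds in 3-space.
\end{lem}

\begin{proof}
We claim that every connected subcomplex of $D$ has free fundamental group and $H_2=0$. Here subcomplexes may have edges that lie in no face. This holds for $M_k$, whose subcomplexes collapse to graphs, and each operation preserves it.

For face deletion this is trivial. After a contraction, each subcomplex is homotopy equivalent to its preimage. After splitting a vertex, each subcomplex becomes an old one by identifying vertices. This leaves $H_2$ unchanged and retains the fundamental group as a free factor. After topologically deleting an edge, the faces at its copies can be collapsed. So each subcomplex is homotopy equivalent to an old one with some edges added. This proves the claim.

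By Theorem~\ref{known}, a triangulation of $D$ has a regular neighbourhood in an orientable 3-manifold. A compact connected orientable 3-manifold with free fundamental group is a connected sum of handlebodies (including balls) and copies of $S^1\times S^2$, by \cite[Chapters 3 and 5]{Hem} and the Poincar\'e conjecture. Since $H_2=0$, there is no summand $S^1\times S^2$. So the neighbourhood embeds in 3-space.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{negative}]
Choose $k\ge 2$ so that $2k$ exceeds every edge degree in $\Fcal$. By Lemma~\ref{walks}, the contractible complex $M_k$ does not embed in 3-space.

Suppose that it has a space minor $D\in\Fcal\cup\Tcal$. Then $D$ does not embed, and neither does any complex on the way from $M_k$ to $D$. By Lemma~\ref{handlebody}, none of their link systems is planar. By Lemma~\ref{closed}, the essential part of $S(D)$ is in $\Ucal$.

So $D$ has exactly three edges of degree greater than two. They have degree $2k$, whence $D\notin\Fcal$. They also share a vertex, so they do not form a cycle of length three. But the base cycle of a torus crossing obstruction has length at least three, and its edges have degree at least three. Hence $D\notin\Tcal$, a contradiction.
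\end{proof}

\begin{rem}
It would not help to admit other cell structures on the members of $\Tcal$. In a member of $\Ucal$, each $b_i$ can be separated from any other vertex by deleting at most two edges. So no base circle of a $T_{p,q}$ can run along $e_i$. On the other hand, two full stretchings turn $S(M_k)$ into a closed dipole with cycle lengths $1$ and $k$.
\end{rem}

\section{Algorithmic consequences}\label{s:algo}

A full stretching can be computed in linear time, but many rounds may be needed. We now show that, after the first round, the work can be charged to the decrease of $\Psi$.

\begin{thm}\label{algo}
Let $S$ be a link system with $m$ edges and maximum degree at most $\Delta$, where $\Delta\ge2$. In time $O(m\log\Delta)$ one can compute $S^*$, decide whether $S$ is planar, and if it is not, find $K$ or some $T_{p,q}$ in $|S^*|$.
\end{thm}

\begin{proof}
Blocks, Tutte-decompositions, plane drawings and Kuratowski subgraphs can be found in linear time \cite{HT,GM,BM}. So the proof of Theorem~\ref{reduced} is a linear-time algorithm, and it remains to compute $S^*$.

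\emph{Representation.} Each vertex stores its degree, its partner if it is in a pipe, and a doubly linked list of its half-edges. Each half-edge has an \emph{edge pointer} to the other half of its edge, and a \emph{pipe pointer} to its image under the pipe. The pipe pointer is ignored at unpaired vertices.

At large vertices of unfinished components, these pointers are kept in two fields numbered $0$ and $1$. In round $t$, field $t\bmod 2$ is read as the edge pointer and the other field as the pipe pointer. Thus the two pointers exchange their roles after each round unless we overwrite them. Everywhere else the fields have a fixed meaning.

An unfinished component is stored as an ordinary graph on its \emph{visible} edges. In addition it may have \emph{hidden} edges. These all join the same two vertices, which must also be joined by at least four visible edges. We store their number. Their halves appear in the lists and have correct pointers, but do not record which vertex they belong to. Initially all edges are visible.

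Consider one round, from $S$ to $S^+$. Let $V(S)$ be the number of visible edges in unfinished components, and let $\delta=\Psi(S)-\Psi(S^+)$. We show that the round takes time $O(V(S)+\delta)$ and that $V(S^+)=O(\delta)$.

\emph{Pieces and forests.} Compute the pieces and forests of the visible graphs, in time $O(V(S))$. The hidden edges of a component belong to the dipole piece that contains the four visible parallel edges, and have no other effect on the decomposition. So we know the true degrees of all nodes.

For each end $u$ of a pipe treated in step 2, the node $x_u$ inherits the list of $u$. We move every leg that is not at $x_u$ to the list of its node, and \emph{mark} it with that node for this round. The halves of the edges of $F_u$ are added to the lists. If $u$ has hidden legs and they are at $x_u$, we do not touch them. If they are at another node, then there are at most $2\lambda(u)$ of them by Lemma~\ref{forest}(c), and we scan the whole list of $u$. By Lemma~\ref{drop}, all this takes time $O(V(S)+\delta)$.

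\emph{The graphs $H_e$.} Let $e=\{u,u'\}$ and put $\ell=1+\lambda(u)+\lambda(u')$. Follow the pipe pointer of each marked leg. The leg that we reach is either marked, or else it is at the chosen node of maximum degree on the other side. Together with the edges of the two forests, this gives all edges of $H_e$ except those between $x_u$ and $x_{u'}$. There are $O(\ell)$ of them by Lemma~\ref{forest}(c), and we make them visible.

The number of edges between $x_u$ and $x_{u'}$ follows from the degrees. We make four of them visible, or all if there are fewer. To find them, it suffices to scan $O(\ell)$ entries of the list of $x_u$. The others are hidden. By Lemma~\ref{drop}, the numbers $\ell$ add up to $O(\delta)$. This bounds both the time spent here and $V(S^+)$.

\emph{Pointers and dipole pieces.} The old pipe pointer of a leg is exactly its edge pointer in $H_e$. Now let $h$ be a leg that is half of an edge hidden in $S$. That edge lies in a dipole piece with large poles, so the node of $h$ is large. Once the piece is suppressed, either this node is unpaired, or the new pipe maps $h$ to the other half of its old edge. So the old edge pointer of $h$ serves as its new pipe pointer.

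Hence the halves of edges hidden in $S$ need no update: the exchange of the two fields already does what is required. All other half-edges concerned are visible in $S$ or newly created, and we set their pointers directly. Thus steps 1 to 3 and the suppression of the dipole pieces with large poles take time $O(V(S)+\delta)$. A finished component is touched only at a pipe of degree three whose other end has changed.

\emph{The remaining dipoles.} We identify the dipoles and the finished components within the graphs $H_e$ in time $O(\delta)$. A remaining dipole with $d$ edges is suppressed in time $O(d)$ by redirecting pipe pointers. If it is closed, it is stored as finished in the same time. For $d\ge4$ the total is $O(\delta)$ by Lemma~\ref{drop}. There are $O(V(S)+\delta)$ such dipoles with $d=3$.

This proves both claims. Summing over all rounds gives time $O(m+\Psi(S))$ for the initial system $S$, and $\Psi(S)\le 2m\log\Delta$.
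\end{proof}

An instance of \emph{synchronized planarity} \cite{BFR} is a link system together with disjoint sets of unpaired vertices, each of these vertices having a reference rotator. In each set, either all rotators must equal the reference rotators or all must be their reverses.

\begin{cor}\label{sync}
Synchronized planarity for graphs with $m$ edges and maximum degree $\Delta\ge2$ can be decided in time $O(m\log\Delta)$.
\end{cor}

\begin{proof}
Treat each set as follows. Expand its vertices of degree at least three into trees of cubic vertices, with reference rotators that contract to the given ones. Add a plane prism whose size is proportional to the number of these cubic vertices, and join them by pipes to distinct vertices of the prism. Choose the bijections so that each reference rotator is the reverse of the rotator in the prism. A prism has exactly two planar rotation systems, which are reverse to one another. So the resulting link system is planar if and only if the instance has a solution. It has $O(m)$ edges, and Theorem~\ref{algo} applies.
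\end{proof}

By the linear-time reductions of \cite{BFR}, atomic embeddability and the simultaneous planarity of two graphs with connected intersection can therefore be decided in time $O(n\log n)$. Clustered planarity can be decided in time $O((n+d)\log(n+d))$, where $d$ is the number of crossings between edges and cluster boundaries. For flat clustered graphs this is $O(n\log n)$. We do not know whether the logarithmic factor can be removed.

\end{document}
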